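\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Spherical spin glasses in a field: the exact sequence of glassy phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the static phase diagram of the spherical $s+p$ spin glass in a
uniform field, for all $2\le s<p$ and all positive temperatures. As the field
grows, the phases appear in the order of one of two lists, of nine and seven
entries. The $4+12$ model realizes both lists in full, starting from a
zero-field paramagnet. A field can therefore create two-step and full replica
symmetry breaking. The diagram follows from a rule valid for any finite mixture
of interactions. The lowest step of $q(x)$ narrows monotonically with the field,
and while it does so the system visits phases of higher fields, in reverse order
and with one extra step. The rule bounds the number of phases by $2^{k+2}-2$,
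where $k$ is read off the couplings, and the bound is attained for every $k$.
All results are proved from the Crisanti-Sommers formula.
\end{abstract}

\maketitle

Spherical spin glasses are among the few systems in which a transition between
two different glasses can be computed exactly. A single $p$-spin interaction
with $p\ge3$ gives a Replica Symmetric (RS) phase and a One-step Replica
Symmetry Breaking (1RSB) phase \cite{CS}. Mixtures can also give Full Replica
Symmetry Breaking (FRSB) \cite{N95}. Crisanti and Leuzzi obtained the zero-field
diagram of the $2+p$ model and discovered in it the mixed 1-FRSB phase
\cite{CL04}. They later found two-step (2RSB) and further mixed phases in
$s+p$ models with $s\ge3$ \cite{CL07}.

Auffinger and Zhou proved the $s+p$ diagram at zero temperature and zero field
\cite{AZ}, and Zhou treated larger mixtures in the same setting \cite{Z}. At
general temperature and field, Jagannath and Tobasco confined the solution to a
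finite-parameter family \cite{JT}, without determining which member occurs. The
work closest to ours is Ref.~\onlinecite{CL13}. It gives the replica equations in
a field and the diagrams of the $2+3$, $3+4$ and $2+4$ models. It also argues
that, since the field raises the lowest overlap, it can only simplify the
zero-field solution. We shall see that the premise is correct and the conclusion
is not.

{\it The Model}.
Take $N$ real spins with $\sum_i\sigma_i^2=N$ and
\begin{equation}
{\cal H}=-\sum_p\sum_{i_1,\ldots,i_p}J^{(p)}_{i_1\ldots i_p}
\sigma_{i_1}\cdots\sigma_{i_p}-h\sum_i\sigma_i .
\end{equation}
The couplings are independent centered Gaussians of variance
$J_p^2/2N^{p-1}$. Finitely many orders $p\ge2$ are present, at least one with
$p\ge3$. Put
\begin{equation}
g(t)=\sum_p\frac{\mu_p}{p}t^p,\quad \mu_p=\frac p2\beta^2J_p^2,\quad
b=\beta h\ge0 .
\end{equation}
The temperature is absorbed in the $\mu_p$, which are kept fixed as $b$ varies.

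The order parameter is a probability measure $P$ on $[0,1]$. Its distribution
function $x(t)=P([0,t])$ is the inverse of Parisi's $q(x)$, and
$\chi(t)=\int_t^1x$. The free energy per spin is given by the Crisanti-Sommers
formula \cite{CS}, proved in Refs.~\onlinecite{T,C}. Up to a constant,
\begin{equation}
-2\beta f=\min_P\Big\{b^2\chi(0)+\int_0^1\!\Big[g''\chi+\frac1\chi
-\frac1{1-t}\Big]dt\Big\}.
\end{equation}
The minimizer is unique and its support stays away from $1$. A measure $P$ is the
minimizer if and only if there is a function $D$ on $[0,1)$ with \cite{T,JT}
\begin{equation}
\label{opt}
\begin{gathered}
D''=\chi^{-2}-g'',\qquad D'(0)=-b^2,\\
D\ge0,\qquad D=0\ \text{ on }\ {\rm supp}\,P .
\end{gathered}
\end{equation}
These are the only facts about the model that we use without proof. We call
$(P,D)$ a solution and $Z=\{D=0\}$ its contact set. At a contact point $D'=0$
and $D''\ge0$, the latter being the replicon condition.

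The couplings enter through
\begin{equation}
\phi=(g'')^{-1/2},\qquad \kappa=-\phi',\qquad \psi=\phi-(1-t).
\end{equation}
The sign of $\phi''$ is that of the nonzero polynomial $3(g''')^2-2g''g''''$. Its
sign changes cut $(0,1)$ into finitely many open {\it zones}, on which $\phi$ is
alternately strictly convex and strictly concave. A convex zone is {\it active}
if $\psi<0$ somewhere in it. Let $k$ be the number of active zones.

We describe ${\rm supp}\,P$ by a word, read from left to right, with A for an
isolated atom and I for an interval. The words A, AA, AAA and I are RS, 1RSB, 2RSB
and FRSB. Following Refs.~\onlinecite{CL04,CL07}, the words IA, AI and AIA are
1-FRSB, F-1RSB and 1-F-1RSB. A {\it phase} is a maximal interval of fields with
the same word, finitely many single values of $b$ being disregarded. We prove
two results.

{\bf Result 1.} {\it As $b$ goes from $0$ to $\infty$, any mixture passes through
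at most $2^{k+2}-2$ phases, the last of which is RS. For every $k$, equality holds
for some mixture with orders $p\le 2k+4$.}

{\bf Result 2.} {\it In the $s+p$ model, $2\le s<p$, the phases met as $b$
increases form a subsequence of one of the lists}
\begin{align}
&\text{RS, 1RSB, 2RSB, 1RSB, F-1RSB,}\nonumber\\
&\qquad\text{FRSB, RS, 1RSB, RS};\label{listA}\\
&\text{RS, 1RSB, 2RSB, 1-F-1RSB,}\nonumber\\
&\qquad\text{1-FRSB, 1RSB, RS}.\label{listB}
\end{align}
{\it For $s=2$ only the last four entries of (\ref{listA}) or the last three of
(\ref{listB}) can occur. Each list occurs in full in the $4+12$ model. A support
containing an interval occurs for some couplings and field if and only if}
\begin{equation}
\label{crit}
K\equiv s^2+p^2-3sp+s+p>\sqrt{sp(s-2)(p-2)} .
\end{equation}
{\it If (\ref{crit}) fails, the phases form a subsequence of} RS, 1RSB, RS.

The equations of all phases and boundaries are given below.

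{\it The field axis}.
Let $(P,D)$ be a solution and $r\in Z$. Move all the mass of $[0,r]$ to $r$. This
leaves $\chi$ unchanged on $[r,1)$ and makes it constant on $[0,r]$. Keep $D$ on
$[r,1)$ and continue it to the left by the first equation in (\ref{opt}). Since
$D''(r)\ge0$ and $g''$ is strictly increasing, the continuation has $D''>0$,
$D'<0$ and $D>0$ on $[0,r)$. We have thus built the solution at the field
\begin{equation}
\label{field}
b^2=\frac{r}{\chi(r)^2}-g'(r).
\end{equation}
If $r$ is the lowest point $q$ of ${\rm supp}\,P$, the operation changes nothing.
Hence $q=\min Z$, and $q=0$ exactly when $b=0$.

For every $q\in[0,1)$ there is exactly one solution with lowest point $q$. Indeed,
set $t=q+(1-q)\tau$ and divide $\chi$ by $1-q$. The conditions (\ref{opt}) on
$[q,1)$ become the zero-field conditions for
\[
g\big(q+(1-q)\tau\big)-g(q)-g'(q)(1-q)\tau ,
\]
which is again a mixture. This is the band model of Subag, who related it to the
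upper part of the Parisi measure \cite{S}. We write $P_q,\chi_q,D_q,Z_q$ for the
solution with lowest point $q$. The construction above gives, for $r\in Z_q$,
\begin{equation}
\label{nest}
\chi_r=\chi_q,\qquad D_r=D_q\qquad\text{on }[r,1).
\end{equation}

The solution depends continuously on $q$ and on the couplings. At a contact point
$t$, the bound $\chi\le1-t$ gives
\[
0=D_q'(t)\ge\frac1{1-t}-\frac1{1-q}-g'(1),
\]
so contact sets stay away from $1$, locally uniformly in the parameters. Along a
weakly convergent sequence of measures, $\chi$ and $D$ converge locally uniformly,
and (\ref{opt}) passes to the limit. Uniqueness identifies the limit. We also see
that {\it limits of contact points are contact points}. By (\ref{field}), the map
$q\mapsto b$ is a continuous bijection of $[0,1)$ onto $[0,\infty)$, so it is
increasing. From now on $q$ labels the field.

Call {\it hump} a maximal open interval on which $\chi>\phi$, that is, $D''<0$.
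A hump lies in $\{\psi<0\}$ and has no contact point, so $\chi$ is linear on it.
Since $\chi=\phi$ at its ends, it contains a point where $x=\kappa$, and $\phi$
cannot be concave on all of it. Thus each hump meets an active zone. A convex
zone meets at most one hump, because $\chi-\phi$ is concave there. Every gap of
$Z$ contains a hump, because $D$ is not convex on it. Hence $Z$ has at most $k+1$
components and no gap inside a concave zone, as in Ref.~\onlinecite{JT}.

We shall follow the two functions
\begin{equation}
m(q)=P_q(\{q\}),\qquad n(q)=\inf\big(Z_q\setminus\{q\}\big),
\end{equation}
with $n(q)=1$ if $Z_q=\{q\}$. There are three cases: $n(q)=1$, $n(q)=q$, and
$q<n(q)<1$.

{\it The Replica Symmetric phase} (RS).
For $P=\delta_q$ we have $\chi=1-t$ on $[q,1)$. By (\ref{opt}), this is the
solution if and only if
\begin{equation}
\label{RS}
G(t)\le G(q)+G'(q)(t-q)\quad\text{for }q\le t<1,
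\end{equation}
where $G(t)=g(t)+\ln(1-t)$. The case $n(q)=1$ means strict inequality for $t>q$.

We note a stability property. If $\psi(q)>0$, then $D''>0$ near $q$ for all nearby
solutions, so no second contact point can appear near $q$. At such a point the
conditions $n(q)=1$ and $n(q)>c$, for a given $c$, therefore survive small changes
of $q$ and of the couplings, and $m(q)$ varies continuously.

{\it The phases with a continuous lower part}.
If $n(q)=q$, then $Z_q$ begins with an interval. On it $\chi=\phi$, so $x=\kappa$
and $dP=-\phi''dt$. The interval belongs to the support and lies in the closure
of a concave zone $(\alpha,\gamma)$.

Such intervals extend to the left. Suppose that $r\in(\alpha,\gamma]$,
$\chi_r(r)=\phi(r)$ and $m(r)\ge\kappa(r)$. For $q\in[\alpha,r)$, put $\chi=\phi$
and $D=0$ on $[q,r]$, and keep $\chi_r$ and $D_r$ beyond $r$. The resulting $\chi$
is concave, so this is the solution $P_q$.

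The points of $[\alpha,\gamma]$ with $n(q)=q$ thus form an interval $[\alpha,e)$,
possibly empty, which we call a {\it continuum}. On it the word is constant, and
the solution above $q$ does not depend on the field, by (\ref{nest}).

{\it The phases with a lowest step}.
Here the whole solution moves with the field. We control it by a Sturm-type
comparison. Take $q<q'$ and put
\[
w=D_{q'}-D_q,\qquad u=\chi_{q'}-\chi_q .
\]
Then $w''=-\omega u$ with $\omega=(\chi_q+\chi_{q'})/(\chi_q\chi_{q'})^2>0$, and
$u''=P_q-P_{q'}$ as measures. With $u'$ the right derivative, $W=w'u-wu'$ obeys
\[
dW=-\omega u^2dt-D_{q'}\,dP_q-D_q\,dP_{q'} .
\]
Since $u$ vanishes near $1$,
\begin{equation}
\label{W}
W(t)\ge\int_t^1\omega u^2 .
\end{equation}
In particular, $w/u$ is strictly increasing on any interval where $u\ne0$. Two sign
patterns are then impossible.

(S1) {\it There is no point with $w\le0$, $u<0$, $u'\le0$, nor one with all three
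signs reversed.} Beyond such a point, $w<0$ as long as $u<0$, since $w/u$
increases. Where $w<0$ we have $D_q>0$, so $P_q$ has no mass and $u$ is concave.
Then $u$ can never return to zero, although it vanishes near $1$. The reversed
case is symmetric.

(S2) {\it There is no point with $w<0$, $w'\le0$, $u>0$.} While these signs hold,
$W>0$ forces $u'>0$, and $w''<0$. The signs therefore persist, and again $u$
cannot vanish near $1$.

Now suppose that $D_q(q')>0$ and $D_q'(q')\ge0$. At $q'$ we have $w<0$ and
$w'\le0$, so (S2) gives
\begin{equation}
\label{cmp1}
\chi_{q'}(q')\le\chi_q(q').
\end{equation}
If moreover $q'<r\equiv n(q)<1$, we claim that
\begin{equation}
\label{cmp2}
m(q')<m(q),\qquad n(q')<n(q).
\end{equation}
Note that $w(r)\ge0$ and $u'(q')=m(q)-m(q')$. Assume $u'(q')\le0$. Then (S1) and
(\ref{cmp1}) give $u(q')=0$, whence $W(q')\le0$. By (\ref{W}), $u$ vanishes on
$[q',1)$. So $w$ is linear and nonincreasing there, contrary to $w(r)\ge0$. This
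proves the first inequality.

Assume next $n(q')\ge r$. Then $u$ is linear with positive slope on $[q',r]$. If
$w(r)>0$, then (S1), applied just below $r$, gives $u(r)\le0$. If $w(r)=0$, then $r$
is a contact point of both solutions, and $u(r)=w'(r)=0$ by (\ref{nest}). In either
case $u<0$ on $[q',r)$. There $w/u$ is positive and increasing, so $w<0$. This
leaves only the case $w(r)=w'(r)=0$. But $w''>0$ on $[q',r)$ then gives $w>0$, a
contradiction. This proves (\ref{cmp2}).

On a gap $D_q$ is analytic and positive. Hence, if $q<n(q)<1$, the inequalities
(\ref{cmp2}) hold for all $q'$ slightly above $q$.

{\it The closing of a step}.
Call $c\in(0,1)$ a {\it closing point} if there are $q_j\uparrow c$ with
$q_j<n(q_j)\to c$. The humps in these gaps shrink to $c$. Therefore $c$ lies in
the closure of an active zone, and
\begin{equation}
\label{close}
\chi_c(c)=\phi(c),\qquad m(c)\ge\kappa(c).
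\end{equation}
The inequality follows from $m(q_j)\to\kappa(c)$ and weak convergence.

The closure of a convex zone contains at most one closing point. Suppose it
contains two, $c<c'$. By (\ref{close}), the concave function $\chi_c$ lies strictly
below the strictly convex function $\phi$ on $(c,c']$. So $D_c$ and $D_c'$ are
positive at $c'$, and (\ref{cmp1}) gives
\[
\phi(c')=\chi_{c'}(c')\le\chi_c(c')<\phi(c'),
\]
which is absurd. There are thus at most $k$ closing points.

A continuum $[\alpha,e)$ with $\alpha>0$ starts at a closing point. Indeed
$n(q)>q$ just below $\alpha$. If $n(q_j)\ge\alpha+\epsilon$ along some
$q_j\uparrow\alpha$, then $P_\alpha$ would have no mass in
$(\alpha,\alpha+\epsilon)$, which is false.

Remove the continua from $[0,1)$ and cut what remains at the closing points. We
call the resulting half-open intervals {\it laps}. Every lap but the last ends at
a closing point. The last ends at $1$.

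On a lap, $n$ is nonincreasing, and strictly decreasing where it is less than $1$.
To see this, let $t_j\uparrow t$ inside the lap. The limit points of $n(t_j)$ lie
in $Z_t\cup\{1\}$, and they differ from $t$ because $t$ is not a closing point.
Hence $n(t)\le\liminf n(t_j)$. Given $q<q'$ in the lap with $n(q)<1$, the set
$\{t\in[q,q']:n(t)\le n(q)\}$ therefore contains its supremum. By (\ref{cmp2}) that
supremum is $q'$. Strictness follows by applying the same argument from a point
slightly above $q$.

Since $n(t)>t$, monotonicity gives $n\equiv1$ on the last lap, which is thus RS.
On a lap ending at $c<1$ we have $n=1$ on an initial part, possibly empty, after
which $n$ decreases strictly to $c$. The function $n$ is right-continuous there,
again because limits of contact points are contact points. The function
$m(q)=P_q([0,c))$ is continuous on the lap, as $c$ lies in the gap. By
(\ref{cmp2}) it is strictly decreasing where $n<1$.

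Finally, suppose that $n$ jumps at $q$ from $\nu$ down to $r$. By continuity $P_q$
has no mass in $(q,\nu)$. So $r$ is an isolated contact point without mass, and
\begin{equation}
\label{jump}
m(q)=m(r).
\end{equation}

{\it The sequence of phases}.
For $r=n(q)\in(q,1)$, eq.~(\ref{nest}) reads
\begin{equation}
\label{mirror}
P_q=m(q)\,\delta_q+[m(r)-m(q)]\,\delta_r+P_r\big|_{(r,1)} .
\end{equation}
Consider a lap ending at $c$. Suppose that $[c,1)$ is covered, up to finitely many
points, by $M$ intervals of constant word, each contained in one lap or one
continuum. Let $J$ be one of them. Its preimage under $n$ in our lap is an
interval, possibly empty or a point.

If $J$ is in a continuum, $r$ belongs to the support of $P_q$. If $J$ is in a lap,
$m(r)$ is nonincreasing in $r$, so $m(r)-m(q)$ is strictly increasing in $q$. It is
then positive, except perhaps at the first point of the preimage. In both cases
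the word at $q$ is A followed by the word of $J$. This proves the following rule.

{\it Mirror rule. A lap consists of an RS part, possibly empty, followed by some of
the phases lying beyond its end, in reverse order, each with one atom added on the
left. A phase can be missed only because the lap starts with $n$ already below it,
or because $n$ jumps over it.}

A lap thus raises the count from $M$ to at most $2M+1$, and a continuum adds one.
The last lap and the continuum that may precede it give $M\le2$. Each of the at
most $k$ other laps, with the continuum that may precede it, gives $M\to2M+2$ at
most. Hence $M\le2^{k+2}-2$, the bound of Result 1.

{\it The $s+p$ model}.
Put $\rho=(p-1)\mu_pt^{p-s}/[(s-1)\mu_s]$, which increases with $t$. A direct
computation shows that $\phi''$ has the sign of
\begin{equation}
\label{quad}
s(s-2)-2K\rho+p(p-2)\rho^2 .
\end{equation}
If (\ref{crit}) fails, there is a single zone, which is convex. There is no
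continuum and at most one closing point, so the mirror rule gives a subsequence of
RS, 1RSB, RS.

If (\ref{crit}) holds, $\phi$ is convex on $(0,\alpha)$, concave on
$(\alpha,\gamma)$ and convex on $(\gamma,\infty)$. Here $\alpha$ and $\gamma$
correspond to the two roots of (\ref{quad}), and $\alpha=0$ for $s=2$. We read the
field axis from the right.

The last lap is RS. A closing point in $[\gamma,1)$, if there is one, ends a lap
whose phases are an optional RS and then 1RSB. Before it there may be a continuum
$[\alpha,e)$. If $P_e=\delta_e$, the continuum is FRSB. Otherwise it is 1-FRSB, and
the lap starting at $e$ has no RS part. So far we have a subsequence of
\[
\text{FRSB, RS, 1RSB, RS}\quad\text{or}\quad\text{1-FRSB, 1RSB, RS}.
\]
For $s=2$ this is the whole axis. For $s\ge3$ there may be one more lap, ending in
$(0,\alpha]$. Applying the mirror rule to it gives (\ref{listA}) and
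(\ref{listB}).

To see that (\ref{crit}) suffices for a continuum, we use a rescaling. Given a line
$\ell(t)=\lambda(L-t)$ with $\lambda,L>0$, replace $g''(t)$ by
$\lambda^2L^2g''(Lt)$. The result is again an $s+p$ model. It has $\phi(Lt)/\lambda L$
in place of $\phi$, and $\ell$ becomes the line $1-t$. {\it Choosing a line is thus
the same as choosing $\mu_s$ and $\mu_p$.} Take $e\in(\alpha,\gamma)$ and a line
through $(e,\phi(e))$ steeper than all tangents to $\phi$ on $[e,\infty)$. After
rescaling, $\psi(e)=0$, $\kappa(e)<1$ and $\psi>0$ on $(e,1)$. So $P_e=\delta_e$,
and this solution extends leftwards to a continuum.

Condition (\ref{crit}) means $p\ge4$ for $s=2$, $p\ge9$ for $s=3$, and $p\ge12$ for
$s=4$. As the condition for $\phi$ to have a concave part, it is familiar from
zero-field studies \cite{CL07,CLP}. There it is not sufficient: at $T=h=0$ the
$4+12$ model is 1RSB for every ratio of the couplings \cite{AZ}.

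The parameters of each phase obey the usual equations \cite{CS,CL13}. On a gap
$(q,r)$, the conditions $D=D'=0$ at both ends integrate to
\begin{equation}
\label{gap}
\begin{gathered}
-2y\,\frac{1-y+\ln y}{(1-y)^2}
=2\,\frac{g(r)-g(q)-(r-q)g'(q)}{(r-q)[g'(r)-g'(q)]},\\
\chi(q)^2=\frac{r-q}{y\,[g'(r)-g'(q)]},\qquad \chi(r)=y\chi(q),
\end{gathered}
\end{equation}
and $x=(1-y)\chi(q)/(r-q)$ on the gap. The left side of the first equation equals
$2\int_0^1y\tau\,d\tau/(1-\tau+y\tau)$, which increases with $y$, so $y$ is
determined by $q$ and $r$. Adjacent pieces share the value of $\chi$. One has
$\chi=\phi$ on an interval of the support, and $\chi=1-t$ at its highest point.
The field is given by (\ref{field}) at the lowest point.

The RS regions are given explicitly by (\ref{RS}). By the analysis of laps, every
boundary is of one of four kinds.

(i) A step appears in an RS solution with $m=1$. This happens where (\ref{RS}) first
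becomes an equality at some $t>q$.

(ii) The point $q$ is a closing point or the top $e$ of the continuum. Then
$\chi_q(q)=\phi(q)$, and
\begin{equation}
b^2=(s-2)\mu_sq^{s-1}+(p-2)\mu_pq^{p-1}.
\end{equation}

(iii) The point $n(q)$ crosses a boundary of kind (i) or (ii).

(iv) A middle atom appears with zero weight, according to (\ref{jump}).

{\it The longest sequences}.
It remains to show that the bounds are attained. Let $c$ now denote the last zero
of $\psi$, so that $\psi>0$ on $(c,1)$. We need two observations.

(L1) {\it Let $\psi>0$ on $[v,z)$, $\psi<0$ on $(z,c)$, and $n(v)=1$. Then some
$q^*\in(v,z)$ has $n(q^*)>c$ and $m(q^*)<1$.}

Let $a$ be the end of the interval starting at $v$ on which $n=1$. By continuity
$P_a=\delta_a$. We have $a<z$, since $\delta_z$ is not a solution. By stability,
$a<n(a)<1$. The gap of $P_a$ contains a hump, and the only one available is
$(z,c)$. So $n(a)\ge c$, and equality would make $D_a$ negative just below $c$.
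Since $n$ is right-continuous and $m$ strictly decreasing, any $q^*$ slightly above
$a$ will do.

(L2) {\it Let a lap be followed by a continuum with top $e$. Suppose it contains a
point $q^*$ with $n(q^*)>c$ and}
\begin{equation}
\label{sep}
m(q^*)<\min\Big\{1,\ \min_{[e,c]}\kappa\Big\}.
\end{equation}
{\it Then all phases beyond the lap are mirrored in it.}

A jump of $n$ after $q^*$ would land on an isolated contact point $r$, so $r\ge e$.
By (\ref{jump}), $m(r)<m(q^*)$. But $m(r)$ is either $1$, or a value of $\kappa$ in
a continuum or a hump, hence on $[e,c]$. This contradicts (\ref{sep}). So $n$ takes
every value between $n(q^*)$ and the end of the lap. The solutions beyond $c$ are
all RS, so no phase is missed.

Consider the $4+12$ model at
\begin{equation}
\label{point}
\mu_4=(3/2)^4,\qquad \mu_{12}=(3/2)^{12}/11 .
\end{equation}
With $\tau=3t/2$ we have $g=\tau^4/4+\tau^{12}/132$ and $\rho=\tau^8/3$. The
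polynomial (\ref{quad}) is $8(1-3\rho)(1-5\rho)$, so $\gamma=2/3$. At $\gamma$,
$g''=9$ and $g'''=54$, which give $\phi=1/3$ and $\kappa=1$. Thus $1-t$ is the
tangent to $\phi$ at its inflection point $\gamma$. The function $\psi$ is positive
beyond $\gamma$, negative on $[\alpha,\gamma)$, and has one more zero, in
$(0,\alpha)$. There is a continuum $[\alpha,\gamma)$.

At zero field this model is a paramagnet with $n(0)=1$. Indeed, for $P=\delta_0$
we have $D=-\ln(1-t)-t-g$. For $0<t\le2/3$,
\[
D\ge\frac{t^2}2+\frac{t^3}3-g\ge\Big(\frac{26}{81}-\frac{17}{66}\Big)\tau^4>0 .
\]
Moreover $D'(2/3)=4/11>0$, and $D''>0$ beyond $2/3$. By (L1) there is a $q^*$ with
$\psi(q^*)>0$, $n(q^*)>\gamma$ and $m(q^*)<1$. These conditions and $n(0)=1$ are
stable. So, for all nearby couplings with a continuum whose top is near $\gamma$,
(L2) applies to the first lap. We perturb the line in two ways.

First take the tangent to $\phi$ at a point $d$ slightly above $\gamma$. It crosses
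$\phi$ at a point slightly below $\gamma$, and beyond that crossing it lies strictly
below $\phi$, except at $d$. Between the crossing and $d$ we therefore have $n=1$.
Now raise the line by a much smaller amount. A point $v$ with $n(v)=1$ survives by
stability, while $\psi$ becomes negative near $d$, where RS must fail. Let $e$ be
the crossing below $\gamma$. Since $\psi>0$ on $(e,v]$, eq.~(\ref{RS}) holds
strictly on $[e,v]$, and $\delta_e$ extends leftwards to a continuum. From $\alpha$
on, the phases are FRSB, RS, 1RSB, RS. By (L2) we obtain all of (\ref{listA}).

Second, raise the tangent at $\gamma$ slightly, keeping its slope. Then $\psi<0$ on
$[\alpha,\gamma]$. By continuity, $P_\alpha$ has support points near both ends of
this interval. There is no gap between them, so there is a continuum with top $e$
near $\gamma$. Since $\chi_e(e)=\phi(e)<1-e$, we have $P_e\neq\delta_e$. From
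$\alpha$ on, the phases are 1-FRSB, 1RSB, RS. By (L2) we obtain all of
(\ref{listB}). This completes the proof of Result 2.

For Result 1 we repeat the first perturbation on smaller and smaller scales. Let
$g''$ be the polynomial of degree $2k+2$ that interpolates $(1-t)^{-2}$ at nodes
$z_1\le\cdots\le z_{2k+3}$ in $(0,\eta)$, counted with multiplicity. As
$\eta\to0$, it tends to $1+2t+\cdots+(2k+3)t^{2k+2}$. For small $\eta$ it therefore
defines a mixture with orders $p\le2k+4$. All derivatives of $(1-t)^{-2}$ are
positive, so the formula for the interpolation error gives
\[
\psi(t)=B(t)\prod_i(t-z_i),
\]
with $B$ positive and smooth in $t$ and the nodes. For small $\eta$ we have
$\psi^{(2k+3)}>0$ on $[0,\eta]$, so $\phi''$ has at most $2k+1$ zeros there.

Start with all nodes at one point $c$. For $i=1,\ldots,k$ in turn, do the following.

Move $z_{2i-1}$ slightly to the left. An even number of nodes remains at $c$, so
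$\phi''(z_{2i-1})<0$ for a small enough displacement. Also $\psi\ge0$ on
$[z_{2i-1},1)$, so $n(v_i)=1$ at a point $v_i\in(z_{2i-1},c)$.

Then move $z_{2i}$ to the left by a much smaller amount, preserving these two
properties. By (L1) there is a $q_i\in(v_i,z_{2i})$ with $n(q_i)>c$ and
\[
m(q_i)<\min_{[z_{2i+1},c]}\kappa ,
\]
because at this stage $z_{2i+1}=c$ and $\kappa(c)=1$.

All these conditions are stable, and we take each later displacement small enough
to keep them. Three nodes remain at $c$ in the end, so $\phi$ is concave just
below $c$.

In the final model, $\psi>0$ on $(z_{2i-1},v_i]$, so (\ref{RS}) holds strictly on
$[z_{2i-1},v_i]$. It also holds at $c$. Each of the $k+1$ points
$z_1,z_3,\ldots,z_{2k-1},c$ is therefore the top of an FRSB continuum. These
continua lie in different concave zones. The $k$ convex zones between them, together
with the inflection at $c$, use up all $2k+1$ zeros of $\phi''$. Since $\psi>0$
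beyond $c$, there are exactly $k$ active zones, and the closing points are the
starting points of the last $k$ continua.

The $i$th lap contains $v_i$ and $q_i$, because $\psi\le0$ on a continuum. It thus
has an RS part, and (L2) applies to it. Adjacent phases have different words, so
the recursion $M\to2M+2$ holds with equality, starting from $M=2$. This gives
$2^{k+2}-2$ phases and completes the proof of Result 1.

{\it Conclusions.}
We have obtained the static phase diagram in a field for all spherical $s+p$ models
at positive temperature. The zero-field $2+p$ diagram of Ref.~\onlinecite{CL04} is
its edge $s=2$, $b=0$. The lowest overlap always grows with the field, but the
solution need not become simpler. Near the couplings (\ref{point}), a paramagnet
placed in a growing field can pass through eight transitions, and all seven phases
allowed to a two-term model occur. Since $P$ depends continuously on $b$, the
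magnetization $b\chi(0)$ has no jump at any of them.

The mechanism is common to all mixtures. The upper edge of the lowest step moves
down as the field grows, and the solution above that edge is the equilibrium
solution at another, larger field. Each active zone can therefore double the number
of phases, and for suitable couplings every one of them does. We have not treated
the dynamical transition lines, which obey a marginality condition in place of
(\ref{opt}). Whether they follow a similar rule remains open.

\end{document}
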